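\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Os}{O^{*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\tour}{\operatorname{tour}}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}

\title{Exact Capacitated Vehicle Routing\\Is No Harder Than $k$-SUM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We reduce exact capacitated vehicle routing with $n$ customers and arbitrary binary-encoded data to $k$-SUM. If $k$-SUM on $N$ numbers can be solved in $N^{o(k)}$ time, the reduction gives a deterministic $\Os(2^{\eps n})$ routing algorithm for every $\eps>0$. The same follows for bin packing, chromatic number, and set cover of unbounded width. With randomization, $k$-Clique can replace $k$-SUM. Cutting a solution into $k$ pieces ordinarily produces lists of $2^{\Theta(n\log k/k)}$ candidates. We remove the factor $\log k$ from this exponent. Already an $O(N^{k/6})$ algorithm for a single $k$ would solve set cover in $\Os(1.99^n)$ time. These assumptions are open, and we do not obtain an unconditional base below two. Two further results need no assumption. Heterogeneous fleets can be routed in $\Os((2+\eps)^n)$ time, improving the base $2.70172$. With binary time windows, a running time $2^{o(n\log n)}$ for one vehicle would make Subset Sum subexponential.
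\end{abstract}

\section{Introduction}\label{sec:intro}
In capacitated vehicle routing, a fleet must serve $n$ customers at minimum total arc cost, and no vehicle may carry more than its capacity. Mai \cite{mai} solves the problem for identical vehicles in $\Os(2^n)$ time, whatever the magnitudes of the numbers. The main question left there is whether some base below two is possible on all inputs. This paper relates that question to the complexity of $k$-SUM.

\emph{Recent progress and its limits.} Subexponential algorithms for satisfiability of fixed width were announced in October 2026 \cite{openai,anthropic}. They have been extended to Hamiltonicity \cite{kkn} and to set cover with sets of size $o(\log n)$ \cite{cmz}. General routing has two features that these results do not reach. A route can have any number of customers, and for set cover the base two still stands once the sets have size a large multiple of $\log n$ \cite{cmz}. Moreover, a capacity test with large numbers is a Subset Sum constraint, and the best bound that we know for Subset Sum is $O(2^{0.49n})$ \cite{subsetsum}.

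\emph{The question.} The first feature is combinatorial and the second is arithmetic. The second cannot be avoided, since two vehicles already express Subset Sum. We ask whether the first is a separate obstacle:
\begin{quote}
\emph{Would a fast algorithm for finding $k$ numbers with a given sum solve every routing instance in subexponential time?}
\end{quote}
We show that it would. The natural approach cuts a solution into $k$ pieces of about $n/k$ customers and lists the candidates for each piece. These lists have $\binom n{n/k}=2^{\Theta(n\log k/k)}$ entries. Even an $N^{o(k)}$ algorithm then gives only $2^{o(n\log k)}$, which need not beat $2^n$. The task is to remove the factor $\log k$.

\subsection{Main results}
In $k$-SUM we are given $k$ lists of at most $N$ nonnegative $B$-bit integers and a target, and we ask whether one entry from each list can be chosen so that the sum is the target. We say that $k$-SUM \emph{admits the rate} $\delta$ if, for some fixed $k$, a deterministic algorithm solves it in $O(N^{\delta k})\poly(B)$ time. Meeting in the middle \cite{hs} gives the rate $1/2$, and we know of no smaller rate. An $N^{o(k)}$ algorithm would give every positive rate. The notation $\Os$ hides a polynomial in the input length whose degree may depend on $\eps$.

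\begin{theorem}\label{th:main}
Suppose that $k$-SUM admits every positive rate. Then, for every $\eps>0$, capacitated vehicle routing with nonnegative binary integer demands, capacities, and directed arc costs has a deterministic exact algorithm with running time $\Os(2^{\eps n})$. The fleet may be limited or unlimited. The bound also holds for a listed heterogeneous fleet, with any fixed number of capacity constraints and with pairs of customers that may not share a route.
\end{theorem}

\begin{corollary}\label{co:main}
Under the same assumption, bin packing with $n$ items, the chromatic number of an $n$-vertex graph, and set cover with $n$ elements and sets of any size can be solved in $\Os(2^{\eps n})$ time for every $\eps>0$. If instead $k$-Clique on $N$ vertices can be solved in $N^{o(k)}$ time, these bounds and Theorem~\ref{th:main} hold for randomized algorithms.
\end{corollary}

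The reduction behind these statements is unconditional. Every collection of pieces of an optimal solution is the cheapest way to cover its own customers. The number of such collections is bounded by the number of customer sets they can cover, which does not grow with $k$. This yields a small number of tuples of lists, each list of size $2^{O(n/k)}$, such that one tuple contains an optimal solution (Theorem~\ref{th:lists}). Long routes must be cut into several pieces that share a capacity constraint. We handle them by finding a range of route sizes that contains few customers.

The corollary can also be read as a lower bound. If any one of these problems requires exponential time for randomized algorithms, then $k$-SUM and $k$-Clique require $N^{\Omega(k)}$ time. The classical proofs of these lower bounds \cite{chkx,pw} assume the Exponential Time Hypothesis, which \cite{openai,anthropic} report to be false. For set cover we obtain an explicit constant.

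\begin{theorem}\label{th:rate}
Suppose that $k$-SUM admits the rate $1/6$. Then set cover with $n$ elements and sets of any size can be solved deterministically in $\Os(1.99^n)$ time. For some constant $\rho>0$, the same bound holds for routing instances that have an optimal solution with at most $\rho n$ customers on each route.
\end{theorem}

These results fall short of an unconditional answer to Mai's question, because the assumptions on $k$-SUM are open and may be false. The next bound needs no assumption.

\begin{theorem}\label{th:fleet}
For every $\eps>0$, routing with a listed heterogeneous fleet and one capacity constraint can be solved deterministically in $\Os((2+\eps)^n)$ time.
\end{theorem}

Mai also asks for comparable bounds under time windows. Theorem~\ref{th:main} extends to windows given in unary (Corollary~\ref{co:unary}). For windows given in binary, no bound $\Os(c^n)$ is possible unless Subset Sum is subexponential (Proposition~\ref{pr:windows}).

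\subsection{Relation to earlier algorithms}
Table~\ref{tab:bounds} collects the bounds mentioned below.

\begin{table}[t]
\centering\small
\caption{Exact bounds for routing and its special cases.\label{tab:bounds}}
\begin{tabularx}{\linewidth}{@{}Xll@{}}
\toprule
Problem & Running time & Assumption\\
\midrule
Identical vehicles, one capacity \cite{mai} & $\Os(2^n)$ & none\\
Listed fleet \cite{mai} & $\Os(2.70172^n)$ & none\\
Bin packing with a fixed number $K$ of bins \cite{npsw} & $\Os((2-\eps_K)^n)$ & none\\
Bin packing \cite{dhar}, chromatic number \cite{bchkp} & $\Os((2-\eps_0)^n)$ & asymptotic rank conjecture\\
Set cover of width $o(\log n)$ \cite{cmz} & $\Os(2^{o(n)})$ & correctness of \cite{openai}\\
\midrule
Listed fleet, one capacity (Theorem~\ref{th:fleet}) & $\Os((2+\eps)^n)$ & none\\
Set cover of any width (Theorem~\ref{th:rate}) & $\Os(1.99^n)$ & $k$-SUM rate $1/6$\\
All of the above (Theorem~\ref{th:main}) & $\Os(2^{\eps n})$ & every $k$-SUM rate\\
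\bottomrule
\end{tabularx}
\end{table}

\emph{Canonical sparsification.} The closest work is by Chen, Mao, and Zhang \cite{cmz} and by Kundu, Panolan, Saurabh, and Zehavi \cite{kpsz}. See also \cite{kkn}. They show that subfamilies of a canonical cover or packing are again canonical, and they use this to reduce a family of bounded-size sets to linearly many sets. Lemma~\ref{lem:canon} is their replacement argument with colors added. Lemma~\ref{lem:freq} is the frequency lemma of \cite{kpsz} with a separate threshold at each step. What is new here is the application to a constant number of pieces of linear size, the resulting reduction to $k$-SUM, the treatment of long routes, and the rate $1/6$. None of our proofs uses the new satisfiability algorithms.

\emph{Splitting into blocks.} Belova et al.\ \cite{belova} express set cover, chromatic number, and other problems through a constant number of blocks. Their tables range over all small subsets and therefore carry the factor $\log k$. This loss is harmless under the stronger assumption $\mathsf{FPT}=\mathsf W[1]$, whose subexponential consequences are studied in \cite{fptw}. Krauthgamer and Trabelsi \cite{kt} conjectured that base two is optimal for set cover of logarithmic width. By Theorem~\ref{th:rate}, their conjecture excludes the rate $1/6$.

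\emph{Bases below two.} Nederlof et al.\ \cite{npsw} give a randomized algorithm that beats base two for bin packing, with a saving that vanishes as the number of bins grows. The conditional bounds of \cite{dhar,bchkp} use the asymptotic rank conjecture, which recent manuscripts contradict \cite[Section~1.3]{cmz}.

\emph{Standard tools.} We replace inequalities by equations as in \cite{vww,nlz}, reduce $k$-SUM to $k$-Clique as in \cite{alw}, and cover independent sets by the method of Kleitman and Winston \cite{kw}. The short proofs are included.

\emph{Organization.} Section~\ref{sec:model} fixes the model. Section~\ref{sec:lists} constructs the short lists, and Section~\ref{sec:sum} searches them with $k$-SUM. Sections~\ref{sec:long} and~\ref{sec:rate} prove Theorems~\ref{th:main} and~\ref{th:rate}. Section~\ref{sec:ext} contains the consequences and Theorem~\ref{th:fleet}. Section~\ref{sec:limits} gives the reductions from Subset Sum.

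\section{The routing problem}\label{sec:model}
\subsection{Problem statement}
The customers form the set $V=\{1,\ldots,n\}$, and $0$ is the depot. Fix a number $D$ of resources. Customer $u$ has demands $q_u^1,\ldots,q_u^D$. The input lists $m$ vehicles. Vehicle $j$ has capacities $Q_j^1,\ldots,Q_j^D$ and a cost $c^j_{uv}$ for each ordered pair of distinct $u,v\in V\cup\{0\}$. All these numbers are nonnegative integers in binary. The input also contains a \emph{conflict graph} $G$ on $V$.

A \emph{route} leaves the depot, visits a nonempty set $A$ of customers once each, and returns. Its \emph{size} is $|A|$. It is feasible for vehicle $j$ if $A$ is independent in $G$ and $\sum_{u\in A}q^e_u\le Q_j^e$ for every resource $e$. A \emph{solution} gives each vehicle at most one feasible route so that the customer sets partition $V$. We seek a solution of minimum total arc cost, or a report that there is none.

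The problem of \cite{mai} with fleet limit $K$ has $D=1$, no conflicts, and $\min\{K,n\}$ identical vehicles. With zero costs, feasibility is bin packing. With zero costs and demands and with $K$ vehicles, feasibility is $K$-colorability of $G$. For set cover, create a vehicle for each input set. An arc that enters a customer outside this set costs $n+1$, any other arc that leaves the depot costs $1$, and the remaining arcs cost $0$. For $b\le n$, a solution of cost at most $b$ then exists exactly when $b$ sets suffice to cover $V$.

\subsection{Model of computation and notation}
We use a random-access machine on which an operation takes time polynomial in the bit length of its operands. Hidden constants and degrees of polynomials may depend on every parameter declared to be fixed. Logarithms have base two, and $H$ is the binary entropy function.

For real $0<s\le n$ and an integer $R\ge1$, let $\Gamma(s,R)$ count the ways to choose at most $s$ of $n$ elements and give each one of $R$ colors. Then
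\begin{equation}\label{eq:gamma}
 \Gamma(s,R)=\sum_{i\le s}\binom niR^i\le\Bigl(\frac{eRn}{s}\Bigr)^{s},
 \qquad \Gamma(s,2)\le\Gamma(s,1)^2 .
\end{equation}
The first bound follows from $R^i\le(s/n)^i(Rn/s)^s$ for $i\le s$, and the second from $2^{\lfloor s\rfloor}\le\Gamma(s,1)$. We also use $\Gamma(\alpha n,1)\le2^{H(\alpha)n}$ for $\alpha\le1/2$.

For a set $J$ of vehicles, let $\cov_J(S)$ be the least cost of serving exactly $S$ with vehicles from $J$. It is $0$ for $S=\varnothing$ and infinite if $S$ cannot be served. The recurrence of Bellman \cite{bellman} and Held and Karp \cite{hk} gives the cheapest route of each vehicle on each set of size at most $s$. Adding the vehicles one at a time, and trying every subset of $S$ for the new vehicle, then gives all values $\cov_J(S)$ with $|S|\le s$, together with the routes, in $\Os(\Gamma(s,2))$ time.

\section{Short lists for large pieces}\label{sec:lists}
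Fix integers $k$ and $R$. A \emph{piece instance} has a ground set $W$ of at most $n$ elements and \emph{slots} $1,\ldots,k$. Slot $i$ has a color $\gamma(i)\in\{1,\ldots,R\}$ and an explicitly listed family $\F_i$ of subsets of $W$, with nonnegative integer costs $w_i(S)$. In this section $\Os$ hides a polynomial in $n$ and the bit length of these costs.

A \emph{piece} is a pair $(i,S)$ with $S\in\F_i$. A \emph{partial selection} is a set of pieces with distinct slots and pairwise disjoint sets. Its \emph{signature} is $(I;U_1,\ldots,U_R)$, where $I$ is its set of slots and $U_r$ is the union of its sets of color $r$. A \emph{selection} is a partial selection that uses every slot and covers $W$. Some signatures are declared \emph{admissible}, and we seek a cheapest selection with an admissible signature. The procedures of this section never test admissibility, so the rule may be arbitrary.

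To break ties, regard a set $S$ as an integer $\mu(S)<2^n$ and put
\[
 \tilde w_i(S)=2^{kn}w_i(S)+2^{(i-1)n}\mu(S).
\]
In a partial selection the second terms sum to less than $2^{kn}$, and their sum determines the sets once the slots are known. Distinct partial selections on the same slots therefore have distinct modified costs. If an admissible selection exists, let $P^*$ be the one of least modified cost. It also has least original cost.

\begin{lemma}[Canonical partial selections]\label{lem:canon}
Suppose that all sets in the families have size at most $s$, and let $1\le t\le k$ with $ts\le n$. In $\Os(\Gamma(ts,R)\,\Gamma(s,1))$ time one can compute a family $\C$ of at most $2^k\Gamma(ts,R)$ partial selections, each with $t$ pieces, that contains every $t$-element subset of $P^*$.
\end{lemma}
\begin{proof}
Call a partial selection \emph{canonical} if it has the least modified cost among those with its signature. Let $\C$ consist of the canonical partial selections with $t$ pieces.

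\emph{Size and running time.} If $|I|\le t$, the sets $U_1,\ldots,U_R$ are disjoint and have at most $ts$ elements in all. So there are at most $2^k\Gamma(ts,R)$ such signatures. Process them by increasing $|I|$. For $I\ne\varnothing$ and $i=\max I$, try every $S\in\F_i$ with $S\subseteq U_{\gamma(i)}$. Add $\tilde w_i(S)$ to the value of the signature in which $i$ is removed from $I$ and $S$ from $U_{\gamma(i)}$, and keep the minimum. There are at most $\Gamma(s,1)$ choices of $S$.

\emph{Subsets of $P^*$ are canonical.} Let $Y\subseteq P^*$, and let $Y'$ be canonical with the signature of $Y$. The two use the same slots and, color by color, the same elements. Hence $(P^*\setminus Y)\cup Y'$ is a selection with the signature of $P^*$, and so it is admissible. The minimality of $P^*$ forces $Y'=Y$.
\end{proof}

\begin{lemma}[Frequent elements]\label{lem:freq}
Fix $t\ge1$. Let $\C$ be a family of $t$-element sets, and let $1=X_0\le X_1\le\cdots\le X_t$ be integers with $X_t>|\C|$. In $\Os(1+|\C|)$ time one can compute at most $2^t|\C|$ pairs $(F,L)$ of sets with $|F|<t$ such that the following hold.
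\begin{enumerate}
\item[(i)] For each $j<t$, at most $2^tX_{j+1}$ pairs have $|F|=j$, and these satisfy $|L|\le tX_{j+1}/X_j$.
\item[(ii)] If $|P|\ge t$ and every $t$-element subset of $P$ lies in $\C$, then $F\subseteq P\subseteq F\cup L$ for some pair.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\C\ne\varnothing$. Let $\nu(F)$ be the number of members of $\C$ that contain $F$. All nonzero values are obtained by listing the subsets of all members and sorting. For each $j<t$ and each $j$-element set $F$ with
\begin{equation}\label{eq:window}
 |\C|/X_{j+1}<\nu(F)\le|\C|/X_j,
\end{equation}
output $F$ together with $L=\{x\notin F:\ \nu(F\cup\{x\})>|\C|/X_{j+1}\}$. Each listed subset contributes to at most $t$ sets $L$, which gives the time bound.

\emph{Counting.} The values $\nu(F)$ sum to $2^t|\C|$. This bounds the total number of pairs and, with the left side of \eqref{eq:window}, the number with $|F|=j$. For a fixed $F$ we have $\sum_{x\notin F}\nu(F\cup\{x\})\le t\nu(F)\le t|\C|/X_j$. This bounds $|L|$.

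\emph{Covering.} Choose a largest $F\subseteq P$ with $j=|F|\le t$ and $\nu(F)\le|\C|/X_j$. The empty set qualifies. We have $j<t$, since a $t$-element subset of $P$ has $\nu=1>|\C|/X_t$. By maximality, every $x\in P\setminus F$ satisfies $\nu(F\cup\{x\})>|\C|/X_{j+1}$. Such an $x$ exists, and $\nu(F)\ge\nu(F\cup\{x\})$. Thus $F$ satisfies \eqref{eq:window} and $P\setminus F\subseteq L$.
\end{proof}

In the next theorem it is essential that $a$ does not depend on $k$.

\begin{theorem}[Short lists]\label{th:lists}
For all $R\ge1$ and $\eta>0$ there is an integer $a$ such that the following holds for every fixed multiple $k$ of $a$. Given a piece instance with $k$ slots, $R$ colors, and sets of size at most $6n/k$, a deterministic $\Os(2^{2\eta n})$-time algorithm outputs $O(2^{\eta n})$ tuples $(L_1,\ldots,L_k)$ with
\[
 L_i\subseteq\F_i,\qquad |L_i|=O(2^{a\eta n/k}).
\]
If an admissible selection exists, some tuple contains all sets of $P^*$ in their respective lists. Moreover, $\Gamma(6n/k,1)\le2^{\eta n}$.
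\end{theorem}
\begin{proof}
Choose $a\ge6$ with $(eRa/6)^{6/a}\le2^\eta$. Put $t=k/a$ and $s=6n/k$, so that $ts=6n/a$. By \eqref{eq:gamma}, $\Gamma(s,1)\le\Gamma(ts,R)\le2^{\eta n}$. Lemma~\ref{lem:canon} therefore computes $\C$ in $\Os(2^{2\eta n})$ time, and $|\C|=O(2^{\eta n})$.

Let $X$ be the least positive integer with $X^t>|\C|$. Then $X=O(2^{a\eta n/k})$. Apply Lemma~\ref{lem:freq} with $X_j=X^j$. For each pair $(F,L)$, let $L_i$ contain the sets $S$ with $(i,S)\in F\cup L$. Then $|L_i|\le t+tX$, and part (ii) applies to $P=P^*$.
\end{proof}

\section{Choosing one entry from each list}\label{sec:sum}
The lists must now be searched under linear side constraints. An algorithm for $k_0$-SUM has to read its input, so a rate $\delta$ attained at $k=k_0$ satisfies $\delta k_0\ge1$.

\begin{lemma}[Linear constraints]\label{lem:sum}
Suppose that the rate $\delta$ is attained at $k=k_0$, and fix $h$ and $p$. Consider $h$ lists of at most $N$ entries. Each entry has a cost and contributes a term to each of several equations and to each of $p$ upper-bound inequalities. All costs, terms, and right sides are nonnegative integers. Each entry, and the vector of right sides, is described by at most $B$ bits. In
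\[
 O(N^{\delta(h+k_0)})\poly(B+\log N)
\]
time one can find a cheapest choice of one entry per list that satisfies all constraints, or decide that there is none.
\end{lemma}
\begin{proof}
Binary search turns the cost into one more inequality. Repeatedly halving each list recovers a choice from a decision procedure. So it suffices to decide feasibility with $p+1$ inequalities.

\emph{Inequalities.} Consider $a_1+\cdots+a_h\le\tau$, where all numbers are below $2^{b}$ and $b=O(B)$. Put
\[
 \Delta_\ell=\lfloor\tau/2^\ell\rfloor-\sum_{i=1}^h\lfloor a_i/2^\ell\rfloor .
\]
Then $\Delta_b=0$ and $2\Delta_\ell-h\le\Delta_{\ell-1}\le2\Delta_\ell+1$. If $\Delta_\ell\ge h$ for some $\ell$, the lower bound gives $\Delta_0\ge h$. Conversely, if $\Delta_0\ge h$, take the largest $\ell\le b$ with $\Delta_\ell\ge h$. Then $\ell<b$, and the upper bound gives $\Delta_\ell\le2h-1$. Hence the inequality $\Delta_0\ge0$ holds exactly when
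\[
 \Delta_0\in\{0,\ldots,h-1\}\quad\text{or}\quad \Delta_\ell\in\{h,\ldots,2h-1\}\text{ for some }\ell<b .
\]
Each of these $h(b+1)$ alternatives is an equation with one term per list. Try all combinations of alternatives for the $p+1$ inequalities, and discard those with a negative right side.

\emph{Equations.} Use the equations as the digits of a single equation, in a base that exceeds every right side and every possible left side. No carries occur, so this is an $h$-SUM instance on $\poly(B)$-bit integers. Divide its lists into $k_0$ groups of at most $\lceil h/k_0\rceil$ lists, and replace each group by the list of all its sums. The $k_0$-SUM algorithm takes $O(N^{\delta k_0\lceil h/k_0\rceil})\poly(B)$ time, and $k_0\lceil h/k_0\rceil\le h+k_0$.
\end{proof}

\section{Long routes and the proof of Theorem~\ref{th:main}}\label{sec:long}
A route that is too large for one slot is cut into segments. Its segments receive a color of their own, so that the replacement in Lemma~\ref{lem:canon} preserves its customer set and hence its feasibility. The constant in Theorem~\ref{th:lists} depends on the number $R$ of colors. We therefore need $k$ to be much larger than $R$, and routes with sizes between about $n/k$ and $n/R$ fit neither treatment. We choose the scale so that such routes contain few customers.

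The following lemma lets us express independence with linearly many equations.

\begin{lemma}[Containers]\label{lem:cont}
For $d\ge1$, one can compute in $\Os(\Gamma(n/d,1))$ time at most $\Gamma(n/d,1)$ subsets of $V$, called \emph{containers}, such that each induces a subgraph of $G$ of maximum degree less than $d$ and every independent set lies in one of them.
\end{lemma}
\begin{proof}
For $Y\subseteq V$ with $|Y|\le n/d$, start from the whole vertex set. While the remaining graph has a vertex of degree at least $d$, take the first such vertex $v$. Delete its neighbors if $v\in Y$, and delete $v$ otherwise. Output what remains.

Given an independent set $A$, run the same process with $A$ in place of $Y$. No vertex of $A$ is deleted. At most $n/d$ vertices of $A$ are taken, since each removes at least $d$ vertices. If $Y$ is the set of these vertices, the two runs coincide.
\end{proof}

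\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Constants.} Put $\eta=\eps/4$. Choose an integer $\Lambda$ with $(2e\Lambda)^{1/\Lambda}\le2^\eta$. We define integers $1=R_0<R_1<\cdots<R_\Lambda$. Given $R=R_\ell$, choose the following in order:
\begin{itemize}
\item the integer $a$ of Theorem~\ref{th:lists} for $R$ and $\eta$;
\item an integer $d$ with $(ed)^{R/d}\le2^\eta$, and $C=\max\{a\eta,Rd\}$;
\item an integer $k_0$ at which the rate $\delta=\eta/(3C)$ is attained;
\item a multiple $k$ of $3a$ with $k\ge k_0$ and $k>3R$.
\end{itemize}
Set $R_{\ell+1}=k/3$. These numbers depend only on $\eps$. If $n<3R_\Lambda$, compute $\cov_J(V)$ directly for the set $J$ of all vehicles.

\emph{Choosing a scale.} Fix an optimal solution. The $\Lambda$ ranges $(n/R_{\ell+1},\,n/R_\ell]$ are disjoint. For some $\ell<\Lambda$, the routes with size in this range serve at most $n/\Lambda$ customers in total. Call these routes \emph{medium}, and use the constants of this scale from now on. Routes of size greater than $n/R$ are \emph{long}, and routes of size at most $3n/k$ are \emph{short}. There are fewer than $R$ long routes and fewer than $k/3$ medium routes.

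\emph{Cutting the solution.} Cut each long route into consecutive segments of $\lceil3n/k\rceil$ customers, the last one possibly shorter. Scan the vehicles that have a short route or no route in list order. Close an \emph{interval} of vehicles as soon as its routes serve at least $3n/k$ customers, and let the remaining vehicles form a last interval. Every segment and interval has at most $6n/k$ customers. At most $k/3$ of them have $3n/k$ customers or more, and at most $R$ have fewer. So there are at most $k$ in all.

\emph{Enumeration.} The algorithm tries all possibilities for the following data:
\begin{enumerate}
\item[(1)] the scale $\ell$, the set $J_0$ of vehicles with medium routes, and the set $Z$ of their customers;
\item[(2)] the vehicles with long routes and, for each of them, a container from Lemma~\ref{lem:cont} and the sequence of first customers of its segments;
\item[(3)] the division of the other vehicles into intervals.
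\end{enumerate}
By \eqref{eq:gamma}, there are at most $2^{\eta n}$ choices for $Z$ and at most $\Gamma(n/d,1)^R\le2^{\eta n}$ for the containers. The other data have polynomially many possibilities. The value $\cov_{J_0}(Z)$ takes $\Os(\Gamma(n/\Lambda,2))=\Os(2^{\eta n})$ time.

\emph{The piece instance.} Let $W=V\setminus Z$. All families below consist of subsets of $W$ of size at most $6n/k$.

An interval $J$ becomes a slot of color $R$. Its family consists of the sets with $\cov_J(S)<\infty$, and this value is the cost.

Number the long routes from $1$, and give color $r<R$ to the segments of route $r$. Let this route have vehicle $j$ and first customers $z_1,\ldots,z_b$, and put $z_{b+1}=0$. The family of segment $p$ consists of the subsets $S$ of the route's container with $z_p\in S$ and $z_{p+1}\notin S$. The cost of $S$ is the least cost for vehicle $j$ of starting at $z_p$, visiting exactly $S$, and then moving to $z_{p+1}$. For $p=1$ we add $c^j_{0z_1}$.

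Fill the unused slots with the family $\{\varnothing\}$, cost zero, and color $R$. A signature is admissible if, for each long route $r$, the set $U_r$ is independent and meets the capacities of its vehicle. All families and costs are computed in $\Os(\Gamma(6n/k,2))=\Os(2^{2\eta n})$ time.

\emph{Correctness of the instance.} An admissible selection gives a solution whose cost is the cost of the selection plus $\cov_{J_0}(Z)$. Indeed, the paths of each long route concatenate to a feasible route on $U_r$, and the intervals, the long routes, and $J_0$ use disjoint sets of vehicles. Conversely, for the correct data, the optimal solution gives an admissible selection whose cost plus $\cov_{J_0}(Z)$ is at most the optimum. So it suffices to solve each piece instance and return the best result.

\emph{Solving the instance.} Apply Theorem~\ref{th:lists}. For each tuple of lists we seek a cheapest choice of $S_i\in L_i$ that is an admissible selection. The sets partition $W$ exactly when
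\[
 \sum_{i=1}^k|S_i\cap\{u\}|=1\qquad(u\in W).
\]
The capacities of the long routes are then fewer than $DR$ inequalities with one term per slot. The set $U_r$ is independent exactly when, for every edge $uv$ inside the container of route $r$, some $y_{r,uv}\in\{0,1\}$ satisfies
\[
 y_{r,uv}+\sum_{i:\,\gamma(i)=r}|S_i\cap\{u,v\}|=1 .
\]
There are at most $Rdn/2$ variables $y_{r,uv}$. Divide them evenly into $k$ blocks, and for each block add the list of all its assignments, at cost zero.

We now have $2k$ lists of size $N=O(2^{Cn/k})$. Since $k\ge k_0$, Lemma~\ref{lem:sum} finds the cheapest choice in time
\[
 \Os(N^{3\delta k})=\Os(2^{3\delta Cn})=\Os(2^{\eta n}).
\]

\emph{Running time.} There are $\Os(2^{2\eta n})$ choices of data. Each takes $\Os(2^{2\eta n})$ time to build and sparsify the piece instance and to search its $O(2^{\eta n})$ tuples. The total is $\Os(2^{4\eta n})=\Os(2^{\eps n})$. The routes are recovered from the tables for the chosen sets. If no choice of data gives a finite value, the instance is infeasible.
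\end{proof}

\section{An explicit rate}\label{sec:rate}
When there are no long routes, the thresholds in Lemma~\ref{lem:freq} can be tuned. A small set $F$ has few possibilities, so it can be allowed longer lists. We choose the thresholds so that all sizes of $F$ require the same work.

\begin{proof}[Proof of Theorem~\ref{th:rate}]
Let the rate $1/6$ be attained at $k_0$. Fix a large multiple $k$ of $8$, and put $\rho=1/k^2$. We treat instances with at most $n$ customers that have an optimal solution with all routes of size at most $\rho n$. We may assume that $n$ is large.

\emph{Slots.} Scan the vehicles in list order, and close an interval when its routes serve at least $n/k$ customers. This needs at most $k$ intervals, each serving at most $s=(1+1/k)n/k$ customers. Try all divisions of the list into at most $k$ intervals. For each, form the piece instance whose slots are these intervals, as in Section~\ref{sec:long}, with size bound $s$ and one color. Every signature is admissible.

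\emph{Thresholds.} Put $t=k/8$ and
\[
 \phi(\beta)=0.99\,\bigl(1-(1-\beta)^6\bigr),\qquad X_j=2^{\lceil n\phi(j/k)\rceil}\quad(0\le j\le t).
\]
On $[0,1]$ the function $\phi$ is increasing and concave, $\phi'\le6$, and
\begin{equation}\label{eq:ode}
 \phi(\beta)+\tfrac16(1-\beta)\phi'(\beta)=0.99 .
\end{equation}
Lemma~\ref{lem:canon} gives $|\C|\le2^k\,2^{H((1+1/k)/8)n}$. Since
\[
 H(1/8)=3-\tfrac78\log7<0.5436,\qquad \phi(1/8)=0.99\cdot\tfrac{144495}{262144}>0.5456,
\]
we have $X_t>|\C|$ when $k$ and $n$ are large. For large $k$, the families, the family $\C$, and the pairs of Lemma~\ref{lem:freq} are all computed in $\Os(2^{0.6n})$ time.

\emph{Search.} Consider the pairs $(F,L)$ with $|F|=j$, and put $\beta=j/k$. There are $O(2^{n(\phi(\beta)+6/k)})$ of them, and concavity gives $|L|=O(2^{n\phi'(\beta)/k})$. Fix the pieces of $F$. Apply Lemma~\ref{lem:sum} to the pieces of $L$ in the other $k-j$ slots, with the equations stating that they partition the remaining customers. By \eqref{eq:ode}, the total work for this $j$ is $\Os(2^{\theta n})$, where
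\[
 \theta=\phi(\beta)+\frac6k+\frac{\phi'(\beta)}{k}\cdot\frac{k-j+k_0}{6}\ \le\ 0.99+\frac{6+k_0}{k}.
\]
Since $\log1.99>0.992$, a large $k$ gives the bound $\Os(1.99^n)$. Every selection found is a solution, and some pair contains $P^*$.

\emph{Set cover.} Take a minimum cover and assign each element to one of its sets that contains it. At most $1/\rho$ sets are assigned more than $\rho n$ elements. Try all choices of these sets and delete the elements they contain. For the correct choice, the other sets form a minimum cover of the remaining elements, with at most $\rho n$ elements assigned to each. Apply the algorithm above to the encoding of Section~\ref{sec:model}, and return the smallest cover found.
\end{proof}

\section{Consequences and extensions}\label{sec:ext}
\subsection{Cliques}
\begin{lemma}[Abboud, Lewi, and Williams \cite{alw}]\label{lem:clique}
For fixed $k\ge2$, $k$-SUM has a randomized reduction with bounded error to $N^{o(1)}$ instances of $k$-Clique on $k\max\{N,B\}$ vertices, where $N^{o(1)}$ may include a factor $\poly(B)$. The reduction takes $N^{2+o(1)}\poly(B)$ time.
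\end{lemma}
\begin{proof}
Increase $N$ so that $N\ge B$ and $N$ is large. Reduce all numbers modulo a random prime below $N^{k+3}$. Each of the at most $N^k$ nonzero differences between a sum and the target has at most $N+k$ prime divisors, and there are at least $N^{k+2}$ such primes. So a false solution appears with probability $O(1/N)$. Try the $k$ possible integer values of the reduced sum.

Write the numbers in base $2^{\lceil\sqrt{\log N}\rceil}$, with $O(\sqrt{\log N})$ digits, and try all $N^{o(1)}$ sequences of carries. After subtracting the required digit sums from the entries of the first list, we seek digit vectors with $v_1+\cdots+v_k=0$. This is equivalent to
\[
 \sum_{i<j}\Bigl(\|v_i\|^2+\|v_j\|^2+2(k-1)\langle v_i,v_j\rangle\Bigr)=(k-1)\,\|v_1+\cdots+v_k\|^2=0 .
\]
Each summand is an integer of absolute value $N^{o(1)}$. Try all tuples of $\binom k2$ such values with sum zero. For each tuple, join two entries of different lists when their summand has the prescribed value, and search for a $k$-clique.
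\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:main}]
Section~\ref{sec:model} expresses the three problems as routing instances, so Theorem~\ref{th:main} gives the first statement. By Lemma~\ref{lem:clique}, an $N^{o(k)}$ algorithm for $k$-Clique gives randomized $k$-SUM algorithms of every positive rate. The routing algorithm makes $\Os(2^{\eps n})$ calls to them. Polynomially many repetitions of each call make all answers correct with high probability.
\end{proof}

\subsection{Time windows in unary}
Give each arc an integer travel time that includes service, and give each customer an interval in which service must start. A vehicle leaves the depot at time zero, may wait, and must return by a horizon $\Theta$.

\begin{corollary}\label{co:unary}
Under the assumption of Theorem~\ref{th:main}, routing with time windows can be solved in $\Os(2^{\eps n})\poly(\Theta)$ time for every $\eps>0$.
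\end{corollary}
\begin{proof}
In step (2) of the enumeration, also try every service time for the first customer of each segment. This costs a factor of at most $(\Theta+1)^k$. Discard choices that violate a window or cannot be met by the arc from the depot. The path of a segment must now start at its chosen time, respect the windows, and reach the next first customer by the time chosen for it, or the depot by time $\Theta$. Adding the current time to the states of the path recurrences computes these costs and the values $\cov_J$. Since waiting is allowed, the segments of a route concatenate to a feasible schedule. The rest of the proof is unchanged.
\end{proof}

\subsection{A listed fleet without assumptions}
Mai's base-two algorithm removes a route with at least the average unused capacity. For distinct vehicles one must also record which vehicles have been used. This is affordable for the long routes, because there are few of them.

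\begin{proof}[Proof of Theorem~\ref{th:fleet}]
Here $D=1$ and there are no conflicts. Choose $\rho>0$ with $\Gamma(\rho n,1)\le(1+\eps/2)^n$. At most $1/\rho$ vehicles have a route of size greater than $\rho n$. Try every set $J$ of at most this many vehicles. For all $S\subseteq V$, compute the least cost $f(S)$ of serving $S$ by routes of size at most $\rho n$ and vehicles outside $J$. Adding one vehicle at a time takes $\Os(2^n\Gamma(\rho n,1))$ time.

For $I\subseteq J$, let $E_I(S)$ be the least cost of serving $S$ with exactly one route for each vehicle of $I$. The answer is the minimum of $E_J(S)+f(V\setminus S)$ over $J$ and $S$. It remains to compute the tables $E_I$, for which we follow \cite[Section~3]{mai}.

The table $E_\varnothing$ is $0$ on the empty set and infinite elsewhere. Let $b=|I|\ge1$, and write $\sigma_I(S)=\sum_{j\in I}Q_j-\sum_{u\in S}q_u$. If $\sigma_I(S)<0$, then $E_I(S)=\infty$. Otherwise obtain $g$ from $\sigma_I(S)$ by setting all but its leading $1+\lceil\log b\rceil$ binary digits to zero. Then $(1-1/b)\sigma_I(S)\le g\le\sigma_I(S)$, and $g$ takes polynomially many values. Let $\tour_j(A)$ be the cost of a cheapest route of vehicle $j$ on $A$, regardless of capacity. We claim that
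\[
 E_I(S)=\min_{j\in I}\ \min\bigl\{E_{I\setminus\{j\}}(Y)+\tour_j(S\setminus Y):\ Y\subsetneq S,\ \sigma_{I\setminus\{j\}}(Y)\le g\bigr\}.
\]
In every term the new route has unused capacity $\sigma_I(S)-\sigma_{I\setminus\{j\}}(Y)\ge0$, so it is feasible. Conversely, removing the route with the most unused capacity from an optimal cover leaves at most $(1-1/b)\sigma_I(S)\le g$ on the others. This proves the claim.

For fixed $j$ and $g$, let $E'(Y)$ equal $E_{I\setminus\{j\}}(Y)$ if $\sigma_{I\setminus\{j\}}(Y)\le g$, and let it be infinite otherwise. For $u\in S$ compute
\[
 \Pi(S,u)=\min\Bigl\{E'(S\setminus\{u\})+c^j_{0u},\ \min_{v\in S\setminus\{u\}}\bigl(\Pi(S\setminus\{u\},v)+c^j_{vu}\bigr)\Bigr\}.
\]
By induction on $|S|$, this is the least value of $E'(Y)$ plus the cost of a path from the depot through exactly $S\setminus Y$ to $u$. So the inner minimum in the claim is $\min_u(\Pi(S,u)+c^j_{u0})$. Each pass takes $\Os(2^n)$ time, and there are polynomially many passes. Stored minimizers give the routes.
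\end{proof}

\section{The boundary at Subset Sum}\label{sec:limits}
\emph{Two vehicles.} The conclusion of Theorem~\ref{th:main} cannot be reached without progress on sums. Consider a Subset Sum instance with $M$ numbers of total $A$ and a target $\tau\le A$. Take these numbers and $|A-2\tau|$ as demands, and take two vehicles of capacity $\max\{\tau,A-\tau\}$. The total demand is twice the capacity, so a solution exists exactly when some of the original numbers sum to $\tau$. Thus the assumption of Theorem~\ref{th:main} implies subexponential routing, which in turn implies subexponential Subset Sum.

\emph{Time windows in binary.} Here a single route can express many more numbers than it has customers. The use of a permutation to carry $\Theta(n\log n)$ bits follows Soca\l a's lower bound for channel assignment \cite{socala}.

\begin{proposition}\label{pr:windows}
Suppose that routing with one vehicle, no capacity constraint, and binary travel times and time windows can be solved in $\Os(2^{\eps n\log n})$ time for every $\eps>0$. Then Subset Sum with $M$ numbers can be solved in $\Os(2^{\eps M})$ time for every $\eps>0$.
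\end{proposition}
\begin{proof}
Let the numbers have total $A$, let $\tau$ be the target, and assume $M\ge4$. Divide the numbers into $p=\lceil M/g\rceil$ blocks of length $g=\lfloor\frac12\log M\rfloor$, padding with zeros. For a pattern $x\in\{0,1\}^g$, let $s_i(x)$ be the sum that $x$ selects from block $i$. Try every multiset $\{x_1,\ldots,x_p\}$ of patterns. There are at most $(p+1)^{\sqrt M}=2^{o(M)}$ of them.

Create customers $y_1,\ldots,y_p$ and $z_1,\ldots,z_p$. The arc from $y_i$ to $z_l$ has travel time $s_i(x_l)$ and cost $A-s_i(x_l)$. The arcs from the depot to $y_i$, from $z_l$ to $y_i$, and from $z_l$ to the depot have time and cost zero. Every other arc has travel time $\tau+1$. All windows are $[0,\tau]$, and the horizon is $\tau$.

A feasible route alternates between the two kinds of customers, so it assigns the patterns bijectively to the blocks. If the selected numbers sum to $\theta$, then $\theta\le\tau$ and the cost is $pA-\theta$. Every assignment with $\theta\le\tau$ arises in this way. Hence the optimum is $pA-\tau$ for some multiset exactly when the Subset Sum instance has a solution. The number of customers is $n=2p$, and $n\log n=O(M)$.
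\end{proof}

\section{Concluding remarks}
For arbitrary binary data, subexponential routing lies between two statements about sums. It follows from an $N^{o(k)}$ algorithm for $k$-SUM, and it implies a subexponential algorithm for Subset Sum. The same assumption suffices for bin packing, chromatic number, and set cover of any width. The main step is that the pieces of an optimal solution can be confined to lists with $2^{O(n/k)}$ entries.

An unconditional $\Os((2-\eps)^n)$ algorithm for all routing inputs remains open. For routes of sublinear size, Theorem~\ref{th:rate} asks for the rate $1/6$, while meeting in the middle gives $1/2$. The instances produced there encode sparse vectors, and this structure may allow a better rate than general $k$-SUM. It is also open whether a subexponential algorithm for Subset Sum alone would suffice in Theorem~\ref{th:main}.

\begin{thebibliography}{99}\small
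\bibitem{alw} A.~Abboud, K.~Lewi, and R.~Williams. Losing weight by gaining edges. In \emph{ESA}, 2014.
\bibitem{bellman} R.~Bellman. Dynamic programming treatment of the travelling salesman problem. \emph{J. ACM}, 9(1):61--63, 1962.
\bibitem{belova} T.~Belova, A.~Golovnev, A.~S. Kulikov, I.~Mihajlin, and D.~Sharipov. Polynomial formulations as a barrier for reduction-based hardness proofs. In \emph{SODA}, 2023.
\bibitem{bchkp} A.~Bj\"orklund, R.~Curticapean, T.~Husfeldt, P.~Kaski, and K.~Pratt. Fast deterministic chromatic number under the asymptotic rank conjecture. In \emph{SODA}, 2025.
\bibitem{chkx} J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{J. Comput. Syst. Sci.}, 72(8):1346--1367, 2006.
\bibitem{cmz} L.~Chen, Y.~Mao, and G.~Zhang. Refuting the Set Cover Conjecture via decision sparsification. arXiv:2612.05587, 2026.
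\bibitem{anthropic} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Manuscript, October 2026.
\bibitem{dhar} A.~Dhar, A.~D\"urr, A.~Ghazy, J.~Greilhuber, and K.~W\k{e}grzycki. Faster exponential algorithms for multi-machine scheduling problems. arXiv:2608.12224, 2026.
\bibitem{hk} M.~Held and R.~M. Karp. A dynamic programming approach to sequencing problems. \emph{J. SIAM}, 10(1):196--210, 1962.
\bibitem{hs} E.~Horowitz and S.~Sahni. Computing partitions with applications to the knapsack problem. \emph{J. ACM}, 21(2):277--292, 1974.
\bibitem{kw} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 41(2):167--172, 1982.
\bibitem{kkn} T.~Koana, S.~Kumabe, and J.~Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.
\bibitem{kt} R.~Krauthgamer and O.~Trabelsi. The Set Cover Conjecture and subgraph isomorphism with a tree pattern. In \emph{STACS}, 2019.
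\bibitem{kpsz} M.~Kundu, F.~Panolan, S.~Saurabh, and M.~Zehavi. After ETH: Canonical sparsification for set packing and covering. arXiv:2612.10660, 2026.
\bibitem{mai} T.~Mai. Exact capacitated vehicle routing in base-two exponential time. arXiv:2611.40742, 2026.
\bibitem{nlz} J.~Nederlof, E.~J. van Leeuwen, and R.~van der Zwaan. Reducing a target interval to a few exact queries. In \emph{MFCS}, 2012.
\bibitem{npsw} J.~Nederlof, J.~Pawlewicz, C.~M.~F. Swennenhuis, and K.~W\k{e}grzycki. A faster exponential time algorithm for bin packing with a constant number of bins via additive combinatorics. In \emph{SODA}, 2021.
\bibitem{fptw} On problems exactly as hard as $\mathsf{FPT}=\mathsf W[1]$. arXiv:2612.10657, 2026.
\bibitem{subsetsum} OpenAI. Subset Sum in time $O(2^{0.49n})$. Manuscript, October 2026.
\bibitem{openai} OpenAI. The Exponential Time Hypothesis is false. Manuscript, October 2026.
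\bibitem{pw} M.~P\u{a}tra\c{s}cu and R.~Williams. On the possibility of faster SAT algorithms. In \emph{SODA}, 2010.
\bibitem{socala} A.~Soca\l a. Tight lower bound for the channel assignment problem. In \emph{SODA}, 2015.
\bibitem{vww} V.~Vassilevska Williams and R.~Williams. Finding, minimizing, and counting weighted subgraphs. \emph{SIAM J. Comput.}, 42(3):831--854, 2013.
\end{thebibliography}

\end{document}
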